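\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.35in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{master}{Master Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\newcommand{\M}{\mathsf{M}}
\newcommand{\Ztop}{Z^{\mathrm{top}}}
\newcommand{\Ytop}{Y^{\mathrm{top}}}

\title[A short proof of the Master Theorem]{A short proof of the master theorem for\\ topological zeta functions of matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Master Theorem of Ferroni and Vecchi expands the topological zeta function of a loopless matroid, and its M\"obius transform, as sums over words. We show in three lines that the definition of these functions implies a recursion which adds one element at a time. The Master Theorem is this recursion written out. As applications we read off the saturated chain formula and the matrix formula from the same recursion.
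\end{abstract}

\maketitle

\section{Introduction}

The topological zeta function of Denef and Loeser \cite{DL} is a rational function attached to a complex polynomial by means of a log resolution. For a product of linear forms it depends only on the underlying matroid, and van der Veer \cite{vdV} extended it to simple matroids that need not be realizable. Jensen, Kutler, and Usatine \cite{JKU} recovered it from a motivic zeta function and found a recursion for it. As in \cite{FV}, we take that recursion as the definition.

\begin{definition}\label{def:zeta}
Let $\M$ be a loopless matroid of rank $r$ on a set $E$ of size $n$. Its \emph{topological zeta function} $\Ztop_\M(s)\in\mathbb Q(s)$ equals $1$ if $r=0$, and is otherwise determined by
\begin{equation}\label{eq:def}
(ns+r)\,\Ztop_\M(s)=\sum_{F\neq E}\Ztop_{\M|F}(s)\,\overline\chi_{\M/F}(1).
\end{equation}
The \emph{M\"obius transform} of this function is
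\[
\Ytop_\M(s)=\sum_{F}\Ztop_{\M|F}(s)\,\mu_{F,E}.
\]
Both sums are indexed by flats, $\mu$ is the M\"obius function of the lattice of flats, and $\overline\chi(q)=\chi(q)/(q-1)$ is the reduced characteristic polynomial.
\end{definition}

The transform is due to Mengesha, Miranda, and Sun \cite{MMS}. Ferroni and Vecchi determined all the Taylor coefficients of both functions at the origin. For a word $\mathbf e=(e_1,\dots,e_m)\in E^m$, let $\cl(\mathbf e)$ be the closure of its set of letters.

\begin{master}[Ferroni--Vecchi \cite{FV}]
For every loopless matroid $\M$ on $E$, the following identities hold in $\mathbb Q[[s]]$:
\begin{align*}
\Ztop_\M(s)&=\sum_{m\geq0}(-s)^m\sum_{\mathbf e\in E^m}\ \prod_{j=1}^m\frac1{\rk\{e_1,\dots,e_j\}},\\
\Ytop_\M(s)&=\sum_{m\geq0}(-s)^m\sum_{\substack{\mathbf e\in E^m\\ \cl(\mathbf e)=E}}\ \prod_{j=1}^m\frac1{\rk\{e_1,\dots,e_j\}}.
\end{align*}
\end{master}

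With this theorem they settled conjectures of van der Veer, of Kutler, and of Mengesha, Miranda, and Sun; see \cite[Section~3]{FV}. Their proof, the only one we know of, verifies the first formula one coefficient at a time, by a double induction on the rank and the degree. The inductive step applies a summation identity for reduced characteristic polynomials \cite[Lemma~2.1]{FV} to the contractions of $\M$. A separate computation then gives the second formula.

The purpose of this paper is to solve the recursion directly. Once \eqref{eq:def} is written in terms of $\Ytop$, the characteristic polynomials disappear and the following rule remains. We put $F\vee e=\cl(F\cup\{e\})$.

\begin{theorem}\label{thm:step}
For every flat $G$ of a loopless matroid $\M$,
\[
\rk(G)\,\Ytop_{\M|G}(s)=-s\sum_{(F,e):\,F\vee e=G}\Ytop_{\M|F}(s),
\]
where $F$ ranges over flats and $e$ over $E$, and $e\in F$ is allowed.
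\end{theorem}

In other words, adding an element costs a factor $-s$ divided by the new rank. This is exactly how the products in the Master Theorem are built, so both formulas follow together. The double induction and the summation identity are not needed, and the formulas do not have to be known in advance.

\subsection*{Acknowledgments of earlier work}
Equation \eqref{eq:first} below is equivalent to the recurrence of Mengesha, Miranda, and Sun \cite[Theorem~1.1]{MMS}. They derive it from the summation identity just mentioned, whereas we read it off from the definitions. The step that follows it is the classical device behind the M\"obius algebra of Solomon and Greene \cite{Solomon,Greene}, which also appears in Brown's work on semigroup random walks \cite{Brown}. Removing the last letter of a word is already part of the induction in \cite{FV}. Theorem~\ref{thm:step} itself is equivalent to \cite[Corollary~4.2]{FV}, which is deduced there from the Master Theorem. Our contribution is its direct derivation from the definition. The proof below assumes no result of \cite{FV} or \cite{MMS}.

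\section{The proof of the Master Theorem}\label{sec:proof}

Fix $\M$, $E$, $n$, and $r$ as in Definition~\ref{def:zeta}. The letters $F,G,X$ denote flats, and we abbreviate $Z_F=\Ztop_{\M|F}(s)$ and $Y_F=\Ytop_{\M|F}(s)$. The lattices of flats of $\M|F$ and $\M/F$ are the intervals $[\varnothing,F]$ and $[F,E]$.

Our only tool is M\"obius inversion \cite[Proposition~3.7.1]{Stanley}: one has $f(X)=\sum_{G\leq X}g(G)$ for all $X$ if and only if $g(G)=\sum_{F\leq G}f(F)\mu_{F,G}$ for all $G$. In particular,
\begin{equation}\label{eq:ZY}
Y_G=\sum_{F\leq G}Z_F\,\mu_{F,G}\qquad\text{and}\qquad Z_X=\sum_{G\leq X}Y_G.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:step}]
By definition, $\chi_{\M/F}(q)=\sum_{G\geq F}\mu_{F,G}\,q^{r-\rk G}$. The derivative of this polynomial at $q=1$ is $\overline\chi_{\M/F}(1)$ if $F\neq E$, and is $0$ if $F=E$. So \eqref{eq:def} and \eqref{eq:ZY} give
\begin{equation}\label{eq:first}
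(ns+r)Z_E=\sum_F Z_F\sum_{G\geq F}\mu_{F,G}\,(r-\rk G)=\sum_G(r-\rk G)\,Y_G,
\end{equation}
which also holds, as $0=0$, in rank zero. Cancel $rZ_E=r\sum_GY_G$ from both sides, and apply the result to the restriction $\M|X$:
\begin{equation}\label{eq:second}
\sum_{G\leq X}\rk(G)\,Y_G=-s\,|X|\,Z_X=-s\sum_{(F,e):\,F\vee e\leq X}Y_F.
\end{equation}
The last equality holds because $F\vee e\leq X$ means that $F\leq X$ and $e\in X$. By \eqref{eq:second}, the two sides of
\begin{equation}\label{eq:third}
\rk(G)\,Y_G=-s\sum_{(F,e):\,F\vee e=G}Y_F
\end{equation}
have the same sum over $G\leq X$ for every $X$. By M\"obius inversion they are equal.
\end{proof}

\begin{proof}[Proof of the Master Theorem]
Each $Y_F$ lies in $\mathbb Q[[s]]$, since Definition~\ref{def:zeta} divides only by polynomials with nonzero constant term. For $G\neq\varnothing$, divide \eqref{eq:third} by $\rk G$, which is positive as $\M$ has no loops. Substitute this identity into itself repeatedly, stopping in each term when $Y_\varnothing=1$ is reached. The terms still unfinished after $k$ rounds are divisible by $s^k$, so the process converges. It leaves one term for each way of writing $G=\varnothing\vee e_1\vee\dots\vee e_m$:
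\[
Y_G=\sum_{m\geq0}\ \sum_{\substack{\mathbf e\in E^m\\ \cl(\mathbf e)=G}}\ \prod_{j=1}^m\frac{-s}{\rk\{e_1,\dots,e_j\}}.
\]
This is also true for $G=\varnothing$, where only the empty word occurs. Taking $G=E$ gives the formula for $\Ytop_\M(s)$. Summing over all $G$ gives, by \eqref{eq:ZY}, the formula for $\Ztop_\M(s)$.
\end{proof}

\section{Applications of the recursion}

In \cite[Section~4]{FV}, two finite formulas are obtained by regrouping the series of the Master Theorem. Both follow from \eqref{eq:third} without expanding any series.

\subsection{Saturated chains}
We write $F\lessdot G$ when $G$ covers $F$.

\begin{corollary}[{cf.\ \cite[Proposition~4.4]{FV}}]\label{cor:chains}
If $G$ is a flat of rank $k$, then
\[
Y_G=(-s)^k\sum_{\varnothing=F_0\lessdot\dots\lessdot F_k=G}\ \prod_{i=1}^k\frac{|F_i\setminus F_{i-1}|}{|F_i|s+i},
\]
and $\Ztop_\M(s)$ is the sum of these expressions over all flats $G$.
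\end{corollary}

\begin{proof}
We have $F\vee e=G$ exactly when either $F=G$ and $e\in G$, or $F\lessdot G$ and $e\in G\setminus F$. Moving the terms of the first kind to the left of \eqref{eq:third} gives
\[
(|G|s+\rk G)\,Y_G=-s\sum_{F\lessdot G}|G\setminus F|\,Y_F.
\]
Apply this $k$ times, and use \eqref{eq:ZY} for the last assertion.
\end{proof}

\subsection{The matrix formula}
Let $A$ be the matrix indexed by flats in which $A_{F,G}$ is the sum of $1/\rk G$ over all $e$ with $F\vee e=G$. Its column $\varnothing$ consists of empty sums, and is therefore zero.

\begin{corollary}[{\cite[Corollary~4.2]{FV}}]
The row of $(I+sA)^{-1}$ indexed by $\varnothing$ is $(Y_G)_G$. Its entry at $E$ is $\Ytop_\M(s)$, and its entries add up to $\Ztop_\M(s)$.
\end{corollary}

\begin{proof}
The quantity $Y_G+s\sum_FY_FA_{F,G}$ equals $1$ for $G=\varnothing$, and vanishes for all other $G$ by \eqref{eq:third}. The matrix $I+sA$ is invertible over $\mathbb Q(s)$, since its determinant has constant term $1$.
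\end{proof}

\section{Final remarks}

\subsection{The role of the matroid axioms}
After the characteristic polynomial has been written out, Section~\ref{sec:proof} uses only two facts about $\M$. The flats are the closed sets of a closure operator with $\cl(\varnothing)=\varnothing$, and $\varnothing$ is the only flat of rank zero. The exchange axiom first enters in Corollary~\ref{cor:chains}, where it ensures that $F\vee e$ equals or covers $F$.

\subsection{A motivic version}
The same three steps apply to the local motivic zeta function $Z^0_\M(q,T)$ of \cite{JKU}. Put $\widetilde Z_\varnothing=1$ and $\widetilde Z_F=q^{\rk F}Z^0_{\M|F}(q,T)$ for $F\neq\varnothing$. With denominators cleared, the recurrence \cite[Theorem~1.12]{JKU} states that
\begin{equation}\label{eq:motivic}
q^rT^{-n}\,\widetilde Z_E=\sum_F\widetilde Z_F\,\chi_{\M/F}(q),
\end{equation}
where the sum includes $F=E$. The letters of the words now become nonempty subsets of $E$.

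\begin{proposition}
Let $\M$ be loopless of rank $r>0$, and put $u=T^{-1}-1$. Then, in $\mathbb Q(q)[[u]]$,
\[
q^rZ^0_\M(q,T)=\sum_{m\geq0}\ \sum_{\varnothing\neq S_1,\dots,S_m\subseteq E}\ \prod_{j=1}^m\frac{u^{|S_j|}}{q^{-\rk(S_1\cup\dots\cup S_j)}-1}.
\]
\end{proposition}

\begin{proof}
Solving \eqref{eq:motivic} recursively involves division only by the units $q^{\rk F}(1+u)^{|F|}-1$ with $F\neq\varnothing$, so each $\widetilde Z_F$ lies in $\mathbb Q(q)[[u]]$. Let $\widetilde Y_G=\sum_{F\leq G}\widetilde Z_F\,\mu_{F,G}$. Writing out $\chi_{\M/F}$ in \eqref{eq:motivic} gives $(1+u)^n\widetilde Z_E=\sum_Gq^{-\rk G}\,\widetilde Y_G$. Subtract $\widetilde Z_E=\sum_G\widetilde Y_G$ and apply the result to $\M|X$:
\[
\sum_{G\leq X}(q^{-\rk G}-1)\,\widetilde Y_G=\bigl((1+u)^{|X|}-1\bigr)\widetilde Z_X=\sum_{\substack{(F,S):\,S\neq\varnothing\\ \cl(F\cup S)\leq X}}u^{|S|}\,\widetilde Y_F.
\]
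By M\"obius inversion,
\[
(q^{-\rk G}-1)\,\widetilde Y_G=\sum_{\substack{(F,S):\,S\neq\varnothing\\ \cl(F\cup S)=G}}u^{|S|}\,\widetilde Y_F.
\]
Every term on the right is divisible by $u$, and $\widetilde Y_\varnothing=1$. We may therefore iterate as in Section~\ref{sec:proof}, and summing over $G$ gives the formula.
\end{proof}

\end{document}
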